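\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ca}{\operatorname{ca}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\remark}{\smallskip\noindent{\bf Remark.} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Central Lattice Points in Lattice Polytopes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pikhurko's theorem that a lattice polytope
$P\subset\R^d$ with a point of $l\Z^d$ in its interior has such a point whose
coefficient of asymmetry is bounded in terms of $d$ and $l$. Simplices need no
separate treatment. The resulting bound is less than $(d+1)(l+1)^{2^d-1}$,
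improves both of the original bounds, and is optimal up to a factor of $d+1$.

A better estimate for the volume of $P$ in terms of the number of these points
follows.
\end{abstract}

\section{Introduction}\label{intro}

Fix integers $d,l\ge1$. Let $P\subset\R^d$ be a \emph{lattice polytope}, the
convex hull of a finite subset of $\Z^d$, and put $I_l(P)=\inter(P)\cap l\Z^d$.
The \emph{coefficient of asymmetry} $\ca(\B w,P)$ of a point $\B w\in\inter(P)$
is the largest value of $|\B x-\B w|/|\B w-\B y|$ over all chords $[\B x,\B y]$
of $P$ through $\B w$.

Pikhurko~\cite[Theorems~2 and~4]{P} proved that if $I_l(P)\ne\emptyset$, then
some $\B w\in I_l(P)$ satisfies
\begin{equation}\label{eq:old}
 \ca(\B w,P)\le
 \begin{cases}
  8d\,(8l+7)^{2^{2d+1}}-1&\text{in general},\\[2pt]
  8\,(8l+7)^{2^{d+1}}-1&\text{if $P$ is a simplex}.
 \end{cases}
\end{equation}
We obtain both estimates from one argument. Define Sylvester's sequence with
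parameter $l$, together with its partial products, by
\[
 T_0=1,\qquad t_n=l\,T_{n-1}+1,\qquad T_n=t_1\cdots t_n\qquad(n\ge1).
\]
Theorem~\ref{th:ca} finds, in every lattice polytope with
$I_l(P)\ne\emptyset$, a point $\B w\in I_l(P)$ with
\begin{equation}\label{eq:new}
 \ca(\B w,P)\le (d+1)\,T_d-1 .
\end{equation}
Since $T_n\le(l+1)T_{n-1}^2$, we have $T_d\le(l+1)^{2^d-1}$. Hence
$(d+1)T_d<(l+1)^{2^{d+1}}$, and \eqref{eq:new} implies both lines
of~\eqref{eq:old}.

Here is the idea. Shrink $P$ towards an interior point $\B c$ for as long as it
contains a point $\B w\in I_l(P)$. At the last moment, $\B w$ is a convex
combination of $\B c$ and $d$ vertices of $P$. If $\B c$ had a small weight in
it, one of Pikhurko's `jumps' would lead to a point of $I_l(P)$ in which $\B c$
has a larger weight, so we could have shrunk further. A jump subtracts
multiples of the vertices only, so $\B c$ \emph{need not be a lattice point}.
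We are thus free to put $\B c$ in the middle of $P$, and this
gives~\eqref{eq:new}. The only outside results in the proof are
Carath\'eodory's theorem and Minkowski's convex body theorem.

For simplices and $l=1$, inequality~\eqref{eq:new} is due to Averkov,
Kr\"umpelmann and Nill~\cite[Theorem~1.4(a)]{AKN20}. Their result for general
polytopes goes through Pikhurko's reduction to simplices of dimension $2d$, and
they ask whether this doubling of the dimension can be avoided. Our proof
avoids it. Section~\ref{earlier} compares the arguments and lists what is
borrowed.

Little room is left in~\eqref{eq:new}. As observed in~\cite{P}, the simplex
\[
 B=\conv\{t_1\B e_1,\dots,t_d\B e_d,-\B e_d\}
\]
has $|I_l(B)|=2$, and both points have coefficient of asymmetry
$(t_d^2-1)/l-1\ge T_d$. We do not determine the exact optimum.

We also consider $p(d,k,l)$, the largest volume of a lattice polytope
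$P\subset\R^d$ with $|I_l(P)|=k\ge1$. Its finiteness was shown by
Hensley~\cite{H} for $l=1$ and by Lagarias and Ziegler~\cite{LZ} for all $l$.
The bound in~\cite{P} is $(8dl)^d(8l+7)^{d2^{2d+1}}k$, and for $l=1$ it was
lowered to $(d(2d+1)T_{2d})^d\,k$ in~\cite[Theorem~1.4(b)]{AKN20}.
Theorem~\ref{th:vol} gives
\begin{equation}\label{eq:vol}
 p(d,k,l)\le (l\,T_d)^d\,k .
\end{equation}
For $k=l=1$, a bound of this order appears in~\cite[Theorem~2.7]{AKN15}. The
simplices of Zaks, Perles and Wills~\cite{ZPW} suggest that
$p(d,k,1)=(k+1)T_{d-1}^2/d!$ for $d\ge3$. The case $d=3$ of this conjecture was
recently completed by Liu, Tang, Tao and Zhang~\cite{LTTZ}.

\section{Jumping towards a prescribed point}\label{jump}

The jumps are supplied by the following sharp form of an approximation lemma of
Hensley~\cite{H} and of Lagarias and Ziegler~\cite[Lemma~2.1]{LZ}. It is known,
see Ambro~\cite[Section~4]{Am}, and we prove it in full.

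\begin{lemma}\label{lm:approx}
Let $\alpha_1,\dots,\alpha_d\ge0$ satisfy
$1-1/T_d<\alpha_1+\dots+\alpha_d<1$. Then there are integers $p_1,\dots,p_d$
with sum $q\ge1$ such that
\begin{equation}\label{eq:approx}
 (lq+1)\,\alpha_i\ge l\,p_i\qquad\text{for }1\le i\le d.
\end{equation}
\end{lemma}

\begin{proof}
Order the numbers so that $\alpha_1\ge\dots\ge\alpha_d$. Put
$\beta_i=l/t_i=1/T_{i-1}-1/T_i$, so that
\begin{equation}\label{eq:sylv}
 1-\sum_{i=1}^n\beta_i=\frac1{T_n}=\prod_{i=1}^n\frac{\beta_i}{l}
 \qquad\text{for all }n\ge1.
\end{equation}
By hypothesis, $\sum_{i=1}^n(\alpha_i-\beta_i)>0$ for $n=d$. Take the least
$n\ge1$ for which this holds. Then all the tails
$R_j=\sum_{i=j}^n(\alpha_i-\beta_i)$, $1\le j\le n$, are positive. In
particular $\alpha_n>0$, and summation by parts gives
\[
 \sum_{i=1}^n\Bigl(1-\frac{\beta_i}{\alpha_i}\Bigr)
 =\frac{R_1}{\alpha_1}
  +\sum_{j=2}^n\Bigl(\frac1{\alpha_j}-\frac1{\alpha_{j-1}}\Bigr)R_j>0 .
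\]
So the ratios $\beta_i/\alpha_i$, $i\le n$, have arithmetic mean less than $1$,
and therefore product less than $1$. With~\eqref{eq:sylv}, this yields
\begin{equation}\label{eq:ps}
 0<1-\sum_{i=1}^n\alpha_i<\frac1{T_n}<\prod_{i=1}^n\frac{\alpha_i}{l}.
\end{equation}

The $n$ linear forms $x_i-\alpha_i(x_1+\dots+x_n)$ on $\R^n$ have determinant
$1-\sum_{i=1}^n\alpha_i$. By~\eqref{eq:ps}, the origin-symmetric parallelepiped
\[
 |x_i-\alpha_i(x_1+\dots+x_n)|<\alpha_i/l,\qquad 1\le i\le n,
\]
has volume greater than $2^n$. By Minkowski's theorem it contains a non-zero
integer point $(p_1,\dots,p_n)$. The sum $q=p_1+\dots+p_n$ is not zero, since
otherwise $|p_i|<1$ for all $i$. Changing all signs if necessary, we have
$q\ge1$. Now $p_i-\alpha_iq<\alpha_i/l$ gives~\eqref{eq:approx} for $i\le n$,
and for $i>n$ we put $p_i=0$.
\end{proof}

The next theorem is the main step.

\begin{theorem}\label{th:shrink}
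Let $P\subset\R^d$ be a lattice polytope with $I_l(P)\ne\emptyset$, and let
$\varepsilon=1/T_d$. Then, for every $\B c\in\inter(P)$, the polytope
$\varepsilon\B c+(1-\varepsilon)P$ contains a point of $I_l(P)$.
\end{theorem}

\begin{proof}
For $0<\delta\le1$, the sets $P_\delta=\delta\B c+(1-\delta)P$ decrease as
$\delta$ grows, and their union is $\inter(P)$. As $I_l(P)$ is finite and
non-empty, there is a largest $\delta$ for which $P_\delta$ contains a point
$\B w\in I_l(P)$. Suppose that $\delta<\varepsilon$.

By maximality, $\B w$ lies on a facet of $P_\delta$. Carath\'eodory's theorem,
applied in that facet, gives vertices $\B v_1,\dots,\B v_d$ of $P$ with
\[
 \B w=\delta\B c+\sum_{i=1}^d\alpha_i\B v_i,\qquad
 \alpha_i\ge0,\qquad \sum_{i=1}^d\alpha_i=1-\delta .
\]
Take $p_1,\dots,p_d$ and $q$ from Lemma~\ref{lm:approx}, and let
\[
 \B w'=(lq+1)\B w-l\sum_{i=1}^dp_i\B v_i
 =(lq+1)\delta\,\B c+\sum_{i=1}^d\bigl((lq+1)\alpha_i-lp_i\bigr)\B v_i .
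\]
The first expression shows that $\B w'\in l\Z^d$. In the second, the
coefficients are non-negative by~\eqref{eq:approx} and add up to
$(lq+1)-lq=1$. Thus $\B w'\in P_{\delta'}\subset\inter(P)$, where
$\delta<\delta'=(lq+1)\delta\le1$. This contradicts the maximality of $\delta$.
\end{proof}

\remark The constant $\varepsilon$ is best possible for all $d$ and $l$. Let
$P=\conv\{\B 0,t_1\B e_1,\dots,t_d\B e_d\}$. By~\eqref{eq:sylv} and the
inequalities $\beta_i\ge\varepsilon$, the only point of $I_l(P)$ is
$(l,\dots,l)$, and its barycentric coordinate at $\B 0$ equals $\varepsilon$.
So, for any $\delta>\varepsilon$, this point is outside $P_\delta$ once $\B c$
is close enough to $\B 0$.

\section{Choosing the centre}\label{centre}

It remains to pick $\B c$. We use a classical fact of Minkowski and Radon, with
the usual proof by a largest simplex, cf.~\cite[Theorem~3]{LZ}.

\begin{lemma}\label{lm:centre}
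Every $d$-dimensional polytope $P\subset\R^d$ has an interior point $\B c$ such
that, for each $\B x\in P$, there is $\B x^*\in P$ with
$(d+1)\B c=\B x+d\,\B x^*$.
\end{lemma}

\begin{proof}
Let $\B c$ be the centroid of a simplex
$\conv\{\B u_0,\dots,\B u_d\}\subset P$ of maximum volume, and let $\B x\in P$
have barycentric coordinates $\lambda_0,\dots,\lambda_d$ with respect to this
simplex. Exchanging $\B u_i$ for $\B x$ multiplies the volume by $|\lambda_i|$,
so $\lambda_i\le1$. Hence $\B x^*=\frac1d\sum_{i=0}^d(1-\lambda_i)\B u_i$ is a
convex combination of the $\B u_i$, and
$\B x+d\,\B x^*=\sum_{i=0}^d\B u_i=(d+1)\B c$.
\end{proof}

\begin{theorem}\label{th:ca}
Every lattice polytope $P\subset\R^d$ with $I_l(P)\ne\emptyset$ has a point
$\B w\in I_l(P)$ with $\ca(\B w,P)\le(d+1)T_d-1$.
\end{theorem}

\begin{proof}
Take $\B c$ from Lemma~\ref{lm:centre}. Theorem~\ref{th:shrink} gives
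$\B z\in P$ such that $\B w=\varepsilon\B c+(1-\varepsilon)\B z\in I_l(P)$. Put
$\mu=\varepsilon/(d+1)$. For any chord $[\B x,\B y]$ of $P$ through $\B w$,
convexity gives
\[
 \B w=\mu\B x+d\mu\,\B x^*+(1-\varepsilon)\B z=\mu\B x+(1-\mu)\B x'
 \qquad\text{for some }\B x'\in P .
\]
The point $\B x'$ lies on $[\B w,\B y]$, so
\[
 \frac{|\B x-\B w|}{|\B w-\B y|}\le\frac{|\B x-\B w|}{|\B w-\B x'|}
 =\frac1\mu-1=(d+1)T_d-1.\qedhere
\]
\end{proof}

\remark If $P$ is a simplex, then $\B c$ is its centroid, so all barycentric
coordinates of $\B w$ are at least $1/((d+1)T_d)$. The proofs apply unchanged
to a $d$-dimensional lattice polytope in $\R^m$, $m>d$, with interiors and
volumes taken in its affine hull. This covers the form in which
\cite[Theorem~2]{P} is stated.

\section{Volume of lattice polytopes}\label{volume}

Volume bounds are usually deduced from the coefficient of asymmetry. Using
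Theorem~\ref{th:shrink} directly saves a factor of $(d+1)^d$. We need
Blichfeldt's pigeonhole principle~\cite{Bl}: an open subset of $\R^d$ of volume
greater than $kl^d$ contains $k+1$ distinct points that are congruent modulo
$l\Z^d$.

\begin{theorem}\label{th:vol}
If $P\subset\R^d$ is a lattice polytope with $|I_l(P)|=k\ge1$, then
$\vol(P)\le(l\,T_d)^d\,k$.
\end{theorem}

\begin{proof}
Otherwise $\vol(\varepsilon P)>kl^d$, where $\varepsilon=1/T_d$. So there are
distinct $\B c_0,\dots,\B c_k\in\inter(P)$ with
$\varepsilon(\B c_i-\B c_0)\in l\Z^d$ for all $i$. By Theorem~\ref{th:shrink},
$\varepsilon\B c_0+(1-\varepsilon)\B z\in l\Z^d$ for some $\B z\in P$. Then the
$k+1$ distinct points $\varepsilon\B c_i+(1-\varepsilon)\B z$ all belong to
$I_l(P)$, a contradiction.
\end{proof}

\section{Relation to earlier proofs}\label{earlier}

The proofs in~\cite{P} and~\cite{AKN20} treat simplices first and maximize the
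smallest barycentric coordinate. A jump must then leave every coordinate above
the old minimum. In~\cite{P} this is arranged by splitting the coordinates at a
threshold and quoting the lemma of~\cite{LZ} with $\frac87l$ in place of $l$.
In~\cite{AKN20} it leads to shifted product-sum inequalities and an
optimization problem. Both papers then handle a general polytope by finding a
subpolytope with at most $2d+1$ vertices, lifting it to a simplex, and
comparing the coefficients of asymmetry of nested polytopes. The proof of
Theorem~\ref{th:shrink} replaces these steps: one coefficient has to grow, and
the others need only stay non-negative.

The ingredients have the following sources. The point $\B w'$ is the one used
in~\cite{H,LZ}, and applying it to an extremal $\B w$ is Pikhurko's idea. For a
simplex with $\B c$ at its centroid, our $\B w$ is his, and our $\alpha_i$ are
the shifted coordinates of~\cite{AKN20}. In Lemma~\ref{lm:approx}, the
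application of Minkowski's theorem follows Averkov~\cite{Av}, and the
comparison of sums with products is a variant of Soundararajan's
argument~\cite{S} for Egyptian fractions; see also~\cite{AKN15,Am}.

The closest precedent for Theorem~\ref{th:shrink} that we know is in the work
of Iglesias-Vali\~no and Santos~\cite[Section~3]{IS} on empty $4$-simplices.
They also select an interior lattice point in the smallest homothet of a
polytope about a given point. They deduce from~\cite{AKN15} the limiting case
of Theorem~\ref{th:shrink} in which $l=1$, $P$ is a simplex and $\B c$ is a
vertex. A non-effective version of that case is due to Lawrence~\cite{L}. What
we add is that the jump argument works for any lattice polytope and any real
centre $\B c$, which makes the reduction to simplices unnecessary.

\end{document}
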